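\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ve}{\mathbf{e}}

\title{\sc Binary Trees and Paths in Graphs of Small Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of rank-width at most $k$ which does not have the complete binary tree of height $h$ as a vertex-minor has linear rank-width $O(hk^2\log(k+1))$, a bound whose dependence on $h$ is optimal. If the path on $2^h$ vertices is also excluded, then the rank-depth is bounded by a polynomial in $k$ and $h$. These are the dense counterparts of a conjecture and a theorem of Kawarabayashi and Rossman. The proofs resemble in outline an argument that Albert, Atkinson, and Vatter devised for separable permutations.
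\end{abstract}

\section{Introduction}

The \emph{cut-rank} of a set $X$ of vertices in a finite simple graph $G$ on $V$, written $\rho_G(X)$ or $\rho(X)$, is the rank over $\F$ of the submatrix $M[X,V\setminus X]$ of the adjacency matrix. Three width parameters are built from it.
\begin{itemize}
\item The \emph{linear rank-width} $\lrw(G)$ is the least $\ell$ such that $V$ has an ordering whose initial segments all have cut-rank at most $\ell$.
\item The \emph{rank-width} is the least $k$ such that $G$ has a \emph{$k$-hierarchy}. This is a family of sets of cut-rank at most $k$, obtained by starting from $V$ and repeatedly splitting a set into two nonempty parts until only singletons are left.
\item The \emph{rank-depth} $\rd(G)$ is the least $r$ such that $V$ is the set of leaves of a rooted tree of height at most $r$ in which the leaves below any set of siblings form a set of cut-rank at most $r$.
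\end{itemize}
They are the analogues, for dense graphs, of path-width, tree-width, and tree-depth. Rank-width is due to Oum and Seymour~\cite{os}, and rank-depth to DeVos, Kwon, and Oum~\cite{dko}.

To \emph{locally complement} at a vertex is to complement the graph induced on its neighbourhood. Graphs related by a sequence of these operations are \emph{locally equivalent}, and a \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. The following facts are standard; see~\cite{oum,os}.

\begin{proposition}
Cut-rank is symmetric, submodular, and unchanged by local complementation. Consequently none of the three parameters increases on passing to a vertex-minor.
\end{proposition}

There is one simple way to force linear rank-width up. A \emph{$d$-bouquet} is a connected graph with a distinguished vertex, its \emph{centre}, whose deletion leaves $d$ components, its \emph{branches}. The next argument is familiar from the path-width of trees~\cite{est}.

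\begin{proposition}\label{three}
If every branch of a $3$-bouquet has linear rank-width at least $p$, then the bouquet has linear rank-width at least $p+1$.
\end{proposition}
\begin{proof}
This is clear for $p=0$, so let $p\ge1$ and consider any ordering. For each branch $C_i$ choose an initial segment $I_i$ such that $I_i\cap C_i$ has cut-rank at least $p$ in that branch, numbered so that $I_1\subseteq I_2\subseteq I_3$. The centre, $C_1$, and $C_3$ form a connected set which meets both $I_2$ and its complement, and so contains an edge between the two. One end of this edge has no neighbour in $C_2$. Adding both ends to the submatrix given by $C_2$ therefore raises its rank.
\end{proof}

Let $T_h$ denote the complete binary tree of height $h$, which has $2^{h+1}-1$ vertices. Adler and Kant\'e~\cite{ak} showed that linear rank-width equals path-width on trees, so $\lrw(T_h)=\lceil h/2\rceil$. By analogy with the excluded forest theorem of Robertson and Seymour~\cite{rs}, Kant\'e and Kwon~\cite{kk} conjectured that excluding any tree $T$ as a vertex-minor bounds linear rank-width. They obtained the bound $40(p+2)|V(T)|$ for graphs whose prime induced subgraphs (in the sense of split decomposition) have linear rank-width at most $p$. Boja\'nczyk and Ohlmann~\cite{bo} later found tree-like induced subgraphs in every class of bounded rank-width and unbounded linear rank-width. The conjecture itself has very recently been proved~\cite{forest}, starting from the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{gkmw}, which reduces it to graphs of bounded rank-width. For rank-depth, Kwon, McCarty, Oum, and Wollan~\cite{kmow} showed that excluding a path gives a bound.

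For graph minors the corresponding quantitative questions have been answered too. Kawarabayashi and Rossman~\cite{kr} proved that a graph of tree-width at most $k$, with neither $T_h$ nor a path on $2^h$ vertices as a minor, has tree-depth polynomial in $k$ and $h$. They conjectured that excluding $T_h$ alone gives such a bound on path-width, and Groenland, Joret, Nadara, and Walczak~\cite{gjnw} confirmed this with the bound $O(kh)$. Note that this is logarithmic in the size of the excluded tree. For vertex-minors we know of no earlier bound polynomial in $k$ and $h$. As in the sparse case, a blown-up tree shows that nothing better than $kh$ is possible.

\begin{proposition}\label{lower}
For $k\ge4$ and $h\ge4\log_2k$, some graph of rank-width at most $k$ has no $T_h$ vertex-minor and has linear rank-width at least $\lfloor k/4\rfloor\lfloor h/2\rfloor/2$.
\end{proposition}
\begin{proof}
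Put $s=\lfloor k/4\rfloor$ and $m=\lfloor h/2\rfloor$. Replace each node of $T_m$ by $2s$ vertices and each edge by a complete bipartite graph, and then subdivide every edge once. The result has tree-width less than $4s$, and hence rank-width at most $4s$ by~\cite{oumbw}. It has fewer than $2^mk^2\le2^h$ vertices, so $T_h$ is not a vertex-minor.

Given an ordering of this graph, order the nodes of $T_m$ by the positions of their $s$th vertices. Some cut in this order has rank at least $m/2$, and so is crossed by a matching of that size. Hence some cut in the given ordering is crossed by $sm/2$ disjoint subdivided edges. One crossing edge from each gives an induced matching, so this cut has rank at least $sm/2$.
\end{proof}

Our main results, Theorems~\ref{main} and~\ref{depth}, supply the polynomial bounds. Rank-width at most $k$ and no $T_h$ vertex-minor imply linear rank-width $O(hk^2\log(k+1))$. Linear rank-width at most $\ell$ and no $t$-vertex path as a vertex-minor imply rank-depth $O(\ell^2+\ell\log t)$.

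The plan has a parallel in the study of separable permutations by Albert, Atkinson, and Vatter~\cite{aav}. They show that a minimal counterexample to their theorem cannot be assembled by attaching members of a smaller class one at a time. It must then be closed under sums (up to symmetry), and so also under adding one point in the opposite direction. These two operations generate $\Av(231)$. Brignall, Korpelainen, and Vatter~\cite{bkv} carried this argument over to cographs; see also Brignall, Opler, and Vatter~\cite{bov}. Our steps are analogous, with disjoint union as the sum and the centre of a bouquet as the added point. In place of minimality, which gives no bounds, we show that each step costs an additive amount of width depending only on $k$. This occupies Sections~\ref{sec-anti} and~\ref{sec-bouquets}. Unlike the point added to a permutation, our centres are attached to their branches in an uncontrolled way. Section~\ref{sec-normal} removes the unwanted edges at the price of a constant factor in the height.

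\section{Anticomplete Sets and Cohesion}\label{sec-anti}

Throughout, $k$ is a positive integer and $\Delta=9k^2$. We write $\lrw(X)$ and $\rd(X)$ for the parameters of $G[X]$, and call $X$ connected if $G[X]$ is. The set of vertices outside $X$ with a neighbour in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Disjoint sets are \emph{anticomplete} if no edge joins them. To \emph{work inside $X$} is to perform local complementations and deletions at vertices of $X$ only.

Every graph has a component of the same linear rank-width, and a component whose rank-depth is smaller by at most one. We also make constant use of the following observations.

\begin{proposition}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] Passing to a locally equivalent graph changes $\lrw(X)$ and $\rd(X)$ by at most $\rho(X)$.
\item[(b)] Local complementation at a vertex of $X$ preserves the row space of $M[X,V\setminus X]$, the set $N[X]$, and the connectedness of every superset of $X$. It changes adjacencies only within $N[X]$.
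\item[(c)] Locally complementing at the interior vertices of an induced path, in order, makes its ends adjacent. We call this \emph{shortening} the path.
\item[(d)] If $G$ is connected and $S\subseteq V$ is nonempty, then by working inside $V\setminus S$ we can obtain a connected graph on $S$.
\item[(e)] Suppose that $x$ has just two neighbours $a$ and $u$, which are nonadjacent and have no other common neighbour. Locally complementing at $x,u,x$ and deleting $x$ and $u$ transfers the other neighbours of $u$ to $a$ and changes nothing else.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds because $\rho_{G[X]}(S)\le\rho_G(S)\le\rho_{G[X]}(S)+\rho_G(X)$ for $S\subseteq X$. For (d), suppose that deleting $v$ disconnects $G$. Then $N(v)$ is disconnected, so its complement graph is connected, and we can delete $v$ after locally complementing at it. The rest follows directly from the definition.
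\end{proof}

Our source of anticomplete sets is the next result. Its first step is the dimension count known in the theory of stabilizer codes as the cleaning lemma~\cite{bt}.

\begin{proposition}\label{isolate}
Let $X_1,\dots,X_m$ be disjoint sets of cut-rank at most $c$, each with $2^c$ specified disjoint subsets. Then one specified subset can be chosen from each $X_i$ so that the chosen sets are pairwise anticomplete in some locally equivalent graph.
\end{proposition}
\begin{proof}
We first show that if $V=Z_1\cup Z_2\cup Y$ is a partition with $\rho(Y)>0$, then for $j=1$ or $j=2$ there is a vertex-minor on $V\setminus Z_j$ in which $Y$ has smaller cut-rank.

Let $L(G)\subseteq(\F^2)^V$ be spanned by the vectors, one for each vertex $v$, having $(1,0)$ at $v$, $(0,1)$ at its neighbours, and zero elsewhere. The subspace $L_S$ of vectors supported on $S$ has dimension $|S|-\rho(S)$. Bouchet~\cite{bouchet} showed that for every vertex $v$ and nonzero $s\in\F^2$, the space
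\[
\{w|_{V\setminus\{v\}} : w\in L(G),\ w_v\in\{0,s\}\}
\]
equals $L(H)$ for a vertex-minor $H$ on $V\setminus\{v\}$, up to an invertible linear change in each coordinate.

By symmetry of $\rho$, the two numbers $\rho(Z_j)+\rho(Y)-\rho(Z_j\cup Y)$ sum to $2\rho(Y)$, so one is positive. For that $j$ there is a vector $w\in L_{Z_j\cup Y}$ outside $L_{Z_j}+L_Y$. Remove each $v\in Z_j$ by Bouchet's operation, taking $s=w_v$ whenever $w_v\ne0$. The resulting space contains both $L_Y$ and $w|_Y\notin L_Y$, so the cut-rank of $Y$ has dropped.

Apply this with $Y=V\setminus X_1$, placing half of the specified subsets of $X_1$ in each of $Z_1$ and $Z_2$, and repeat with the surviving half. After at most $c$ rounds the remainder of $X_1$ has cut-rank $0$ and still contains a specified subset. Now treat $X_2,\dots,X_m$ in turn, noting that cut-ranks never increase.
\end{proof}

The specified subsets come from a dichotomy like that of~\cite{aav}: an object without two large parts is built by attaching small parts one at a time.

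\begin{proposition}\label{split}
Let $p\ge1$. If a member $D$ of a $k$-hierarchy has $\lrw(D)\ge p+2kr$, then it contains $2^r$ disjoint members of linear rank-width at least $p$.
\end{proposition}
\begin{proof}
By induction it suffices to treat $r=1$. Descend from $D$ to a singleton, always entering the part of greater linear rank-width. If the conclusion fails, then each discarded part has an ordering of width less than $p$. List the singleton and then the discarded parts, from the bottom up. Every initial segment consists of a member of the hierarchy and an initial segment of one discarded part. Its cut-rank is therefore at most $k+(p-1+k)$, a contradiction.
\end{proof}

\begin{proposition}\label{scatter}
Let $G$ have rank-width at most $k$ and $\lrw(G)\ge p+\Delta$, where $p\ge1$. Then some locally equivalent graph has $4k+1$ pairwise anticomplete connected sets $C$ with $\rho(C)\le k$ and $\lrw(C)\ge p$.
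\end{proposition}
\begin{proof}
Since $\Delta\ge k+2k(2k+2)$, a $k$-hierarchy has $2^{k+2}\ge4k+1$ disjoint members which each contain $2^k$ disjoint members of linear rank-width at least $p+k$. Apply Proposition~\ref{isolate}. By Proposition~\ref{basic}(a), each chosen set has a component of linear rank-width at least $p$ in the new graph. Passing to a component does not increase the cut-rank of a set.
\end{proof}

Connectedness of a set is not invariant under local equivalence, so we need a substitute defined by cut-rank alone. Call disjoint sets $X$ and $Y$ \emph{unlinked} if $\rho(X\cup Y)=\rho(X)+\rho(Y)$, and \emph{linked} otherwise. Sets with $N[X]\cap N[Y]=\emptyset$ are unlinked, and subsets of unlinked sets are unlinked by submodularity. A nonempty set is \emph{cohesive} if it has no partition into two nonempty unlinked parts. A cohesive subset of the union of two unlinked sets lies in one of them, and it follows that the union of two linked cohesive sets is cohesive.

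Splitting a set $S$ into unlinked parts for as long as possible partitions it into cohesive sets whose cut-ranks sum to $\rho(S)$. We call them the \emph{blocks} of $S$. By subadditivity, cut-rank is additive on every union of blocks, so each cohesive subset of $S$ lies in a single block.

\begin{proposition}\label{blocks}
If $G$ is connected and $Z$ is nonempty, then every block of $V\setminus Z$ is linked to $Z$ and has cut-rank at most $\rho(Z)$.
\end{proposition}
\begin{proof}
A block $K$ has $\rho(K)>0$ and $\rho(K\cup Z)=\rho(V\setminus(K\cup Z))=\rho(Z)-\rho(K)$.
\end{proof}

\section{Bouquets}\label{sec-bouquets}

The \emph{weight} of a bouquet is the least linear rank-width of a branch. We aim to find bouquets whose weight is close to the linear rank-width of the whole graph. Our $3$-bouquets play the part of the triples of connected subgraphs in~\cite{gjnw}. We begin by seeing what their absence implies.

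\begin{proposition}\label{inside}
If $X$ contains $2\rho(X)+1$ disjoint sets, no three of which have a common neighbour outside $X$, then one of these sets $C$ satisfies $N[C]\subseteq X$.
\end{proposition}
\begin{proof}
Choose $\rho(X)$ vertices whose columns span those of $M[X,V\setminus X]$. One of the sets has no neighbour among these vertices, and hence none outside $X$.
\end{proof}

Suppose that $G$ has rank-width at most $k$ and no $3$-bouquet of weight at least $p\ge1$ as a vertex-minor. Let $q\ge p$, and let $X$ satisfy $\rho(X)\le2k$ and $\lrw(X)\ge q+\Delta$. Apply Proposition~\ref{scatter} to $G[X]$, and then Proposition~\ref{inside}. After local complementations in $X$ we obtain a connected set $C$ with
\[
N[C]\subseteq X,\qquad \rho_G(C)=\rho_{G[X]}(C)\le k,\qquad \lrw(C)\ge q.
\]
We say that $C$ has been \emph{buried} in $X$.

\begin{proposition}\label{bypass}
Let $G$ be connected, of rank-width at most $k$, and without a $3$-bouquet of weight at least $p\ge1$ as a vertex-minor. Let $a\ne b$ be vertices with $\lrw(V\setminus\{a,b\})\ge q+5\Delta$, where $q\ge p$. Then after local complementations at vertices other than $a$ and $b$, there is a connected set $C$ with $\lrw(C)\ge q$ such that $a$ and $b$ lie in one component of $G-N[C]$.
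\end{proposition}
\begin{proof}
Suppose not. Let $A\ni a$ and $B\ni b$ be disjoint cohesive sets of cut-rank at most $k$, and put $X=V\setminus(A\cup B)$, so that $\rho(X)\le2k$. We prove by induction on $|X|$ that $X$ has an ordering whose initial segments $I$ all satisfy
\[
\rho(A\cup I)<q+4\Delta+3k.
\]
The case $A=\{a\}$, $B=\{b\}$ will then contradict the hypothesis.

If $\lrw(X)<q+4\Delta$, an optimal ordering of $G[X]$ will do. Otherwise bury $C_1$ in $X$, then $C_2$ in $C_1$, $C_3$ in $C_2$, and $C_4$ in $C_3$, with $\lrw(C_4)\ge q$. By Proposition~\ref{basic}(b), the inclusions $N[C_1]\subseteq X$ and $N[C_{i+1}]\subseteq C_i$ all hold in the resulting graph $G'$. Put $Z=C_2$.

By our supposition, the component $R$ of $G'-N[C_4]$ containing $a$ does not contain $b$. The closed neighbourhood of a vertex outside $Z$ avoids $C_3$, so it lies in one component of $G'-N[C_4]$. Hence $R\setminus Z$ and $V\setminus(R\cup Z)$ are unlinked, and $A$ and $B$ lie in distinct blocks $A_1$ and $B_1$ of $V\setminus Z$. Moreover $N[A]$ avoids $C_1\supseteq N[Z]$, so $A$ and $Z$ are unlinked. Proposition~\ref{blocks} therefore shows that $A\subsetneq A_1$, and likewise $B\subsetneq B_1$.

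Let $B^*$ be the block of $V\setminus A_1$ containing $B_1$, and let $A^*=V\setminus B^*$. By Proposition~\ref{blocks}, $A^*$ consists of $A_1$ and cohesive sets linked to it, so it is cohesive. Also
\[
\rho(A^*)=\rho(B^*)\le\rho(A_1)\le\rho(Z)\le k.
\]
These conclusions concern only cut-rank, so they hold in $G$. Induction now applies to the pairs $(A,B^*)$ and $(A^*,B)$, and we concatenate the two orderings.
\end{proof}

\begin{theorem}\label{claw}
If $G$ has rank-width at most $k$ and $\lrw(G)\ge p+8\Delta$, where $p\ge1$, then $G$ has a $3$-bouquet of weight at least $p$ as a vertex-minor.
\end{theorem}
\begin{proof}
Assume that $G$ is a connected counterexample. We first produce two large sets, each attached at a single vertex, with a third large set between them.

By Proposition~\ref{scatter} we may assume that $G$ has anticomplete connected sets $X_1$ and $X_2$ of linear rank-width at least $p+7\Delta$. Retain only these and a shortest path between them, so that $X_1$ has a unique neighbour $a$. Local complementations in $X_2$ give anticomplete connected sets $X_3,X_4\subseteq X_2$ of linear rank-width at least $p+6\Delta$.

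In the connected graph $G-X_1$, take a shortest path $Q$ from $a$ to $N(X_3\cup X_4)$. If its last vertex had neighbours in both sets, it would be the centre of the required bouquet. So we may assume that $Q\cup X_3$ is connected and anticomplete to $X_4$. Extend this set by a shortest path in $G-X_1$ to $N(X_4)$, ending at $b$. The extended set induces a connected graph $G_1$ in which $a$ is the only neighbour of $X_1$, and $b\ne a$ is the only neighbour of $X_4$.

Apply Proposition~\ref{bypass} to $G_1$ with $q=p+\Delta$; this changes no edge meeting $X_1\cup X_4$. We obtain a set $C$ and a component $R$ of $G_1-N[C]$ containing $a$ and $b$. Choose $y\in N(C)$ with a neighbour in $R$, and retain only $X_1$, $X_4$, $R$, $y$, and $C$. Bury a set $C'$ with $\lrw(C')\ge p$ in $C$. From $C\cup\{y\}$ retain only $C'$ and a shortest path from $y$ to $N(C')$. Since $y\notin N[C']$, this path has a last edge $y'z$, where $z$ is now the only neighbour of $C'$.

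By Proposition~\ref{basic}(d), we can reduce the part of the graph outside $X_1\cup X_4\cup C'\cup\{z\}$ to a connected graph on $\{a,b,y'\}$, without changing any edge that meets these sets. If this graph is a triangle, locally complement at $y'$ and delete $y'$, which leaves the induced path $a,z,b$. In either case we have an induced path on three vertices, each of which is the only neighbour of a connected set of linear rank-width at least $p$. Its middle vertex is the centre of the required bouquet.
\end{proof}

To iterate this theorem we must connect the bouquet to a prescribed vertex without disturbing its branches.

\begin{proposition}\label{attach}
Let $C$ be connected, let $a\in N(C)$, and let $H$ be an induced $(2d-1)$-bouquet in $G[C]$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The vertex $a$ has neighbours in $d$ branches.
\item[(ii)] There are $d$ branches, with union $S$, such that $a\notin N(S)$ and, after local complementations in $C\setminus N[S]$, some vertex of $C\setminus S$ is adjacent to $a$ and has neighbours in all $d$ of them.
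\end{enumerate}
\end{proposition}
\begin{proof}
Take a shortest path $Q$ in $C\cup\{a\}$ from $a$ to $N(V(H))$, ending at $x$. If $x$ has neighbours in $d$ branches, then either $x=a$ and (i) holds, or shortening $Q$ gives (ii). Otherwise let $S$ be the union of $d$ branches containing no neighbour of $x$. The set $Q\cup(V(H)\setminus S)$ is connected, and the centre of $H$ is its only vertex in $N(S)$. Shorten a shortest path from $a$ to the centre within this set.
\end{proof}

\begin{corollary}\label{wide}
If $G$ has rank-width at most $k$ and $\lrw(G)\ge p+(16r+1)\Delta$, where $p,r\ge1$, then $G$ has a $2^r$-bouquet of weight at least $p$ as a vertex-minor.
\end{corollary}
\begin{proof}
Let $i\ge0$ and $j\ge1$, let $C$ be connected with $\lrw(C)\ge p+8(i+j)\Delta$, and let $a\in N(C)$. We claim that by working inside $C$ we can turn $G[C\cup\{a\}]$ into either
\begin{itemize}
\item a $2^i$-bouquet of weight at least $p$ with centre $a$, or
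\item a $2^j$-bouquet of weight at least $p$, together with the vertex $a$ joined to its centre only.
\end{itemize}
The corollary follows by taking $G$ connected, $i=j=r$, and $C$ a suitable component of $G-a$.

The claim is trivial for $i=0$. For $i\ge1$ we use induction on $i+j$. Theorem~\ref{claw} and Proposition~\ref{attach} provide anticomplete connected sets $C_1$ and $C_2$ of linear rank-width at least $p+8(i+j-1)\Delta$.

In case (i) both have $a$ as a neighbour, and we apply the claim for $(i-1,j)$ to each. If either gives the second outcome we are done, and otherwise the two bouquets together give the first.

In case (ii) both are joined to $a$ through a single vertex $x$. We apply the claim for $(j-1,i)$ to each, with $x$ in place of $a$. If both give bouquets with centre $x$, then together they give the second outcome. Otherwise we have a path $a,x,u$ in which $u$ is the centre of a $2^i$-bouquet, and Proposition~\ref{basic}(e) gives the first outcome.
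\end{proof}

\section{Normal Trees}\label{sec-normal}

Fix
\[
d=k+18,\qquad r=\lceil\log_2(2d+1)\rceil,\qquad \Lambda=(16r+2)\Delta.
\]
A \emph{normal tree of height $m$} in $G$ is a rooted complete $d$-ary subtree of height $m$ such that every edge of $G$ between two of its vertices joins a vertex to one of its ancestors. Let $D_u$ consist of $u$ and its descendants. The tree is \emph{thin} if $M[D_u\setminus\{u\},V\setminus D_u]$ has rank at most $k$ for each of its vertices $u$.

\begin{proposition}\label{grow}
Let $G$ have rank-width at most $k$. Let $C$ be connected with $\rho(C)\le k+1$ and $\lrw(C)\ge1+m\Lambda$, and let $a\in N(C)$. By working inside $C$ we can reduce $C$ to the vertex set of a thin normal tree of height $m$ whose root is adjacent to $a$.
\end{proposition}
\begin{proof}
For $m=0$ retain one neighbour of $a$. For $m\ge1$, choose a set $Y$ of at most $k+1$ vertices whose columns span those of $M[C,V\setminus C]$. A $k$-hierarchy of $G$ restricts to one of $G[C]$. By Proposition~\ref{split} it therefore has $k+2$ disjoint members $D$ with $\lrw(D\cap C)\ge\lrw(C)-\Delta$. One of these avoids $Y$, and for this one $M[D\cap C,V\setminus C]$ has rank at most $k$.

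By Corollary~\ref{wide}, local complementations in $D\cap C$ produce an induced $(2d+1)$-bouquet there, of weight at least $1+(m-1)\Lambda$. Apply Proposition~\ref{attach} with $d+1$ in place of $d$. From $C$ retain only the $d+1$ resulting branches and one vertex $u$, namely the old centre in case (i) and the vertex provided in case (ii). The matrix between the branches and $V\setminus C$ still has rank at most $k$, so each branch has cut-rank at most $k+1$. Apply induction to $d$ of the branches, with $u$ in place of $a$. Work inside one branch does not affect edges meeting another, and it preserves the rank bound.

It remains to secure the edge $au$, which this work may have changed. In case (ii) the branches contain no neighbour of $a$, so the edge is intact. In case (i), if it is missing, we shorten a shortest path from $a$ to $u$ through the unused branch. Finally we delete that branch.
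\end{proof}

For the rest of this section, fix a graph consisting of a thin normal tree and one further vertex $a$ adjacent to its root. We regard $a$ as the parent of the root. If $P$ is a set of proper ancestors of $u$, then the \emph{$P$-colour} of a vertex of $D_u$ is the indicator vector in $\F^P$ of its neighbours in $P$. Locally complementing at a vertex of $D_u$ adds its $P$-colour to the $P$-colours of its neighbours in $D_u$. The effect of work inside $D_u$ on the edges meeting $D_u$ does not depend on the edges among the ancestors.

We set aside a few children of each vertex $u$ in order to control its colour. For this construction, take colours with respect to all proper ancestors of $u$, and begin with the subspace $U=0$. Suppose that some child $v$, not yet set aside, has a vertex in $D_v$ whose colour is outside $U$. Take a shortest path from $u$ to such a vertex within $D_v\cup\{u\}$. Locally complementing at its vertices other than $u$, starting from the far end, adds a vector $g_v\notin U$ to the colour of $u$. Set $v$ aside, enlarge $U$ by $g_v$, and repeat.

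By thinness this stops after at most $k$ steps. Call the remaining children \emph{free}; there are at least $18$ of them unless $u$ is a leaf. For any set $P$ of proper ancestors of $u$, define the following subsets of $\F^P$:
\begin{itemize}
\item $U_P(u)$, the projection of the final space $U$,
\item $A_P(u)$, the coset of $U_P(u)$ containing the $P$-colour of $u$, and
\item $W_P(u)$, the linear span of $A_P(u)$.
\end{itemize}
If $v$ is a free child of $u$, then all $P$-colours in $D_v$ lie in $U_P(u)$. Writing $P+u$ for $P\cup\{u\}$ and $\ve_u$ for the unit vector at $u$, we thus have
\begin{equation}\label{nest}
W_P(v)\subseteq U_P(u)\qquad\text{and}\qquad W_{P+u}(v)\subseteq U_P(u)\oplus\langle\ve_u\rangle.
\end{equation}
Work inside the subtrees of free children keeps the $P$-colour of $u$ within $A_P(u)$. Afterwards we can move it to any prescribed member of $A_P(u)$ by using the subtrees set aside.

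Say that $u$ \emph{yields} $(h,P,x)$ if, by working inside $D_u$, we can reduce $D_u$ to an induced copy of $T_h$ whose root has $P$-colour $x$ and whose other vertices have $P$-colour $0$. Anything of this form yielded by a descendant of $u$ is also yielded by $u$, since we may delete the other vertices.

\begin{proposition}\label{rules}
Let $P$ be a set of proper ancestors of $u$, and let $y\in\F^P$.
\begin{enumerate}
\item[(a)] If a free child yields $(h,P+u,\ve_u+y)$, then $u$ yields $(h,P,x)$ for all $x\in A_P(u)$.
\item[(b)] If two free children yield $(h,P+u,\ve_u)$, then $u$ yields $(h+1,P,x)$ for all $x\in A_P(u)$.
\item[(c)] If three free children yield $(h,P+u,\ve_u+y)$ and $U_P(u)=W_P(u)$, then $u$ yields $(h+1,P,y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we produce the given trees, set the $P$-colour of $u$, and delete the rest of $D_u$. In (a) and (c) we necessarily have $y\in U_P(u)$.

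For (a), give $u$ the colour $x+y$, locally complement at $u$, and delete it. For (b), give $u$ the colour $x$ and use it as the root.

For (c), let the roots be $v_1,v_2,v_3$, delete all of the third tree except $v_3$, and give $u$ the colour $y$. Locally complementing at $u$ gives each $v_i$ the colour $0$ and makes $u,v_1,v_2,v_3$ a clique. Locally complementing at $v_3$ turns this clique into a star with centre $v_3$. Locally complementing at $u$ again gives $v_3$ the colour $y$, and we delete $u$.
\end{proof}

We now show that within three levels, either the tree gains height or the dimension of the colour space falls. Since this dimension rises by at most one per level, the total loss of height is a constant factor.

\begin{theorem}\label{clean}
Let $n=\dim W_P(u)$, and let $\varphi$ be a linear functional on $\F^P$ which does not vanish on $W_P(u)$. If the subtree at $u$ has height at least $12h+3n$, then $u$ yields $(h,P,x)$ for some $x$ with $\varphi(x)=1$.
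\end{theorem}
\begin{proof}
Since $A_P(u)$ spans $W_P(u)$, it contains a vector on which $\varphi=1$. This settles the case $h=0$. Let $h\ge1$, and consider a counterexample whose subtree has least height.

Take any sequence $u=u_0,u_1,u_2,u_3$ in which each term is a free child of the one before. Put $P_i=P\cup\{u_0,\dots,u_{i-1}\}$ and $n_i=\dim W_{P_i}(u_i)$. By \eqref{nest},
\begin{equation}\label{dims}
n_{i+1}\le\dim U_{P_i}(u_i)+1\le n_i+1.
\end{equation}
For $i\ge1$, the coordinate at $u_{i-1}$ does not vanish on $W_{P_i}(u_i)$, because $u_i$ is adjacent to its parent. If $n_i<n$, then minimality applies to $u_i$ with this functional and the same $h$. Using Proposition~\ref{rules}(a) at $u_{i-1},\dots,u_0$ then shows that $u$ is not a counterexample. Hence $n\le n_i\le n+3$ for each $i$.

Write
\[
A'=A_{P_1}(u_1),\qquad A''=A_{P_1}(u_2),\qquad W''=W_{P_1}(u_2).
\]
From \eqref{dims} and the fact that $P_2$ has one more element than $P_1$, we get
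\[
\dim A'\ge n-1,\qquad \dim A''\ge n-2,\qquad \dim W''\ge n-1.
\]
By \eqref{nest}, $A'$ is a union of cosets of $W''$, and all three sets lie in $U_P(u)\oplus\langle\ve_u\rangle$.

Since $12h+3n-3=12(h-1)+3(n+3)$, minimality applies to $u_2$ and $u_3$ with $h-1$ in place of $h$. Proposition~\ref{rules}(a), used at $u_1$ and at $u_2$, then shows that
\begin{equation}\label{rich}
u_1\text{ yields }(h-1,P_1,x)\text{ for every }x\in A'\cup A''.
\end{equation}

Let $\varepsilon$ denote the coordinate at $u$, and extend $\varphi$ to $\F^{P_1}$ by $\varphi(\ve_u)=0$. We claim that \emph{if $\ve_u\notin A'$, then $U_P(u)=W_P(u)$ and some vector of $A'\cup A''$ has $\varepsilon=\varphi=1$}.

First suppose that $\varepsilon$ vanishes on $W''$. The $P_1$-colour of $u_1$ has the form $\ve_u+z$ with $z\in U_P(u)$, and $\ve_u+z+W''\subseteq A'$. Thus $z\notin W''$, and $z+W''$ spans a subspace of $U_P(u)$ of dimension at least $n$. This subspace must be $W_P(u)$, so $\varphi=1$ somewhere on $z+W''$, as required.

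Now suppose that $\varepsilon$ does not vanish on $W''$. Then $\dim W''\ge n$. Otherwise minimality would apply to $u_2$, $P_1$, $\varepsilon$, and $h$, the resulting tree would also be yielded by $u_1$, and Proposition~\ref{rules}(a) would finish the proof. There are two cases.
\begin{itemize}
\item If $\ve_u\in W''$, then $0\notin A'$, so the span of $A'$ has dimension at least $n+1$. Hence $U_P(u)=W_P(u)$, and some $x\in A'$ has $\varphi(x)=1$. One of $x$ and $x+\ve_u$ is the required vector.
\item If $\ve_u\notin W''$, then $W''$ projects injectively into $U_P(u)$. Hence $U_P(u)=W_P(u)$, and $\varphi$ does not vanish on $W''$. If $\varepsilon$ and $\varphi$ agree on $W''$, then its spanning set $A''$ contains the required vector. If not, they are linearly independent on $W''$, and every coset of $W''$ in $A'$ contains such a vector.
\end{itemize}
This proves the claim.

Finally, let $u_1$ range over the free children of $u$. If two of them have $\ve_u\in A'$, then \eqref{rich} and Proposition~\ref{rules}(b) give a contradiction. So the claim applies to at least $17$ of them, and $U_P(u)=W_P(u)$. Consider the $2^{n-1}$ vectors $\ve_u+y$ with $y\in W_P(u)$ and $\varphi(y)=1$. For each of these children, $A'\cup A''$ contains at least $2^{n-4}$ such vectors, because two consistent linear equations lower the dimension of an affine space by at most two. As $17\cdot2^{n-4}>2\cdot2^{n-1}$, some vector is shared by three children. Now \eqref{rich} and Proposition~\ref{rules}(c) give the final contradiction.
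\end{proof}

\section{Proofs of the Main Results}

The bound on linear rank-width follows at once from the previous section.

\begin{theorem}\label{main}
Let $k,h\ge1$ and $r=\lceil\log_2(2k+37)\rceil$. If $G$ has rank-width at most $k$ and no vertex-minor isomorphic to $T_h$, then
\[
\lrw(G)\le1+54k^2(8r+1)(4h+1)=O\bigl(hk^2\log(k+1)\bigr).
\]
\end{theorem}
\begin{proof}
The stated bound equals $1+(12h+3)\Lambda$. Suppose that it fails for a connected graph $G$, and choose any vertex $a$. Some component $C$ of $G-a$ has $\lrw(C)\ge1+(12h+3)\Lambda$ and $\rho(C)=1$. Proposition~\ref{grow} gives a thin normal tree of height $12h+3$ whose root is adjacent to $a$. Theorem~\ref{clean}, applied at the root with $P=\{a\}$ and $n=1$, produces $T_h$.
\end{proof}

\begin{corollary}\label{anytree}
If $T$ is a tree on $n$ vertices, then every graph of rank-width at most $k$ with no $T$ vertex-minor has linear rank-width $O(nk^2\log(k+1))$.
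\end{corollary}
\begin{proof}
Reversing Proposition~\ref{basic}(e) at most $n$ times splits up the vertices of large degree. So $T$ is a vertex-minor of a tree of maximum degree at most $3$ on at most $3n$ vertices, and that tree is an induced subgraph of $T_{3n}$.
\end{proof}

Excluding a circle graph, and in particular a tree, bounds rank-width~\cite{gkmw}, so this corollary also recovers the theorem of~\cite{forest}.

We turn to rank-depth, beginning with a version of Proposition~\ref{scatter}.

\begin{proposition}\label{scatter2}
Let $\ell\ge1$ and $p,j\ge0$. If $\lrw(G)\le\ell$ and $\rd(G)\ge p+j+6\ell+1$, then some locally equivalent graph has $2^j$ pairwise anticomplete connected sets $C$ with $\rho(C)\le2\ell$ and $\rd(C)\ge p$.
\end{proposition}
\begin{proof}
Put $q=p+2\ell+1$ and $s=j+2\ell$. Every interval of an optimal ordering has cut-rank at most $2\ell$. Repeatedly cut off the shortest initial interval of rank-depth at least $q$.

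Suppose that this gives fewer than $2^s$ intervals. Separating the last vertex of each, we partition $V$ into at most $2^{s+1}$ intervals of rank-depth less than $q$. Attach their decomposition trees, in order, to the leaves of a balanced binary tree. The result has height at most $q+s$, and all the cut-ranks involved are less than $q+2\ell$. This contradicts $\rd(G)\ge q+s+2\ell$.

So we have $2^j$ disjoint runs, each of $2^{2\ell}$ consecutive intervals of rank-depth at least $q$. Apply Proposition~\ref{isolate} to these runs. By Proposition~\ref{basic}(a), each chosen interval then has a component of rank-depth at least $q-2\ell-1=p$.
\end{proof}

The next theorem may be compared with the bound $O(\ell\log t)$ of Hatzel et al.~\cite{hatzel} on the tree-depth of graphs of path-width $\ell$ with no $t$-vertex path.

\begin{theorem}\label{depth}
Let $\ell\ge1$ and $t\ge2$. If $\lrw(G)\le\ell$ and the path on $t$ vertices is not a vertex-minor of $G$, then
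\[
\rd(G)<(\ell+1)\bigl(\lceil\log_2t\rceil+13\ell+8\bigr).
\]
\end{theorem}
\begin{proof}
Put $\Gamma=\lceil\log_2t\rceil+13\ell+8$. We show that every graph satisfying the hypotheses and having rank-depth at least $p+\Gamma$ has, as a vertex-minor, a $3$-bouquet whose branches have rank-depth at least $p$. By Proposition~\ref{three} and induction, rank-depth at least $i\Gamma$ then forces linear rank-width at least $i$, which gives the theorem.

Suppose that there is no such bouquet. Pass to a component of greatest rank-depth, and use Proposition~\ref{scatter2} to obtain pairwise anticomplete sets $X_0,\dots,X_{8t-1}$ of cut-rank at most $2\ell$ and rank-depth at least $p+7\ell+3$. For each $i\ge1$, apply the same proposition to $G[X_i]$ with $j=\ell+2$, and then apply Proposition~\ref{inside}. This gives connected sets $C_i$ with $\rd(C_i)\ge p$ and $N[C_i]\subseteq X_i$. The work inside one $X_i$ does not affect edges meeting another.

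Fix a vertex of $X_0$, and let $Q_i$ be a shortest path from it to $N[C_i]$, ending at $y_i$. This path has at most $t-1$ vertices, so it meets at most $t-1$ of the sets $N[C_j]$. Say that distinct indices $i$ and $j$ conflict if $Q_i$ meets $N[C_j]$ or $Q_j$ meets $N[C_i]$. The graph of conflicts has $8t-1$ vertices and average degree at most $2t-2$. By Tur\'an's theorem there are four indices with no conflict among them.

The union of these four paths is connected, and $y_i$ is the only neighbour of $C_i$ in it. By Proposition~\ref{basic}(d) we can reduce it to a connected graph on the four vertices $y_i$. If this graph has an induced path on three vertices, its middle vertex is the centre of the required bouquet. Otherwise it is complete, and locally complementing at one $y_i$, after deleting $C_i$, makes that vertex such a centre.
\end{proof}

Combining Theorems~\ref{main} and~\ref{depth} gives the dense form of the theorem of Kawarabayashi and Rossman.

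\begin{corollary}
A graph of rank-width at most $k$ which has neither $T_h$ nor the path on $2^h$ vertices as a vertex-minor has rank-depth $O(h^2k^4\log^2(k+1))$.
\end{corollary}

\section{Open problems}

Proposition~\ref{lower} and Theorem~\ref{main} differ by a factor of order $k\log k$. Is $O(kh)$ the true bound? The extra factor of $k$ arises in Proposition~\ref{isolate}, where half of the available sets are sacrificed to lower a cut-rank by one. The logarithm comes from needing about $k$ children at each vertex of a normal tree.

We have said nothing about how large the rank-width of a graph with no $T$ vertex-minor can be. If it is at most $g(T)\ge2$, then Corollary~\ref{anytree} bounds the linear rank-width by $O(|V(T)|\,g(T)^2\log g(T))$. Thus the theorem of~\cite{forest} holds with a bound polynomial in $|V(T)|$ if and only if $g(T)$ can be taken to be polynomial, and we do not know whether it can.

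\begin{thebibliography}{99}

\bibitem{ak}
{\sc Adler, I., and Kant\'e, M.~M.}
Linear rank-width and linear clique-width of trees.
{\em Theoret. Comput. Sci. 589\/} (2015), 87--98.

\bibitem{aav}
{\sc Albert, M.~H., Atkinson, M.~D., and Vatter, V.}
Subclasses of the separable permutations.
{\em Bull. Lond. Math. Soc. 43\/} (2011), 859--870.

\bibitem{bo}
{\sc Boja\'nczyk, M., and Ohlmann, P.}
Trees in graphs of large linear cliquewidth.
arXiv:2501.17556.

\bibitem{bouchet}
{\sc Bouchet, A.}
Graphic presentations of isotropic systems.
{\em J. Combin. Theory Ser. B 45\/} (1988), 58--76.

\bibitem{bt}
{\sc Bravyi, S., and Terhal, B.}
A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes.
{\em New J. Phys. 11\/} (2009), 043029.

\bibitem{bkv}
{\sc Brignall, R., Korpelainen, N., and Vatter, V.}
Linear clique-width for hereditary classes of cographs.
{\em J. Graph Theory 84\/} (2017), 501--511.

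\bibitem{bov}
{\sc Brignall, R., Opler, M., and Vatter, V.}
Linear clique-width and modular decomposition.
arXiv:2602.22089.

\bibitem{dko}
{\sc DeVos, M., Kwon, O., and Oum, S.}
Branch-depth: generalizing tree-depth of graphs.
{\em European J. Combin. 90\/} (2020), 103186.

\bibitem{est}
{\sc Ellis, J.~A., Sudborough, I.~H., and Turner, J.~S.}
The vertex separation and search number of a graph.
{\em Inform. and Comput. 113\/} (1994), 50--79.

\bibitem{forest}
Excluding a forest vertex-minor.
Preprint, arXiv:2612.13111 (2026).

\bibitem{gkmw}
{\sc Geelen, J., Kwon, O., McCarty, R., and Wollan, P.}
The grid theorem for vertex-minors.
{\em J. Combin. Theory Ser. B 158\/} (2023), 93--116.

\bibitem{gjnw}
{\sc Groenland, C., Joret, G., Nadara, W., and Walczak, B.}
Approximating pathwidth for graphs of small treewidth.
{\em ACM Trans. Algorithms 19\/} (2023), Article 16.

\bibitem{hatzel}
{\sc Hatzel, M., Joret, G., Micek, P., Pilipczuk, M., Ueckerdt, T., and Walczak, B.}
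Tight bound on treedepth in terms of pathwidth and longest path.
{\em Combinatorica 44\/} (2024), 417--427.

\bibitem{kk}
{\sc Kant\'e, M.~M., and Kwon, O.}
Linear rank-width of distance-hereditary graphs II. Vertex-minor obstructions.
{\em European J. Combin. 74\/} (2018), 110--139.

\bibitem{kr}
{\sc Kawarabayashi, K., and Rossman, B.}
A polynomial excluded-minor approximation of treedepth.
{\em J. Eur. Math. Soc. 24\/} (2022), 1449--1470.

\bibitem{kmow}
{\sc Kwon, O., McCarty, R., Oum, S., and Wollan, P.}
Obstructions for bounded shrub-depth and rank-depth.
{\em J. Combin. Theory Ser. B 149\/} (2021), 76--91.

\bibitem{oum}
{\sc Oum, S.}
Rank-width and vertex-minors.
{\em J. Combin. Theory Ser. B 95\/} (2005), 79--100.

\bibitem{oumbw}
{\sc Oum, S.}
Rank-width is less than or equal to branch-width.
{\em J. Graph Theory 57\/} (2008), 239--244.

\bibitem{os}
{\sc Oum, S., and Seymour, P.}
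Approximating clique-width and branch-width.
{\em J. Combin. Theory Ser. B 96\/} (2006), 514--528.

\bibitem{rs}
{\sc Robertson, N., and Seymour, P.~D.}
Graph minors. I. Excluding a forest.
{\em J. Combin. Theory Ser. B 35\/} (1983), 39--61.

\end{thebibliography}

\end{document}
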